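\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill\mbox{$\Box$}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Iscr}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{A short construction of maximal models\\ below the first measurable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theorem (Baldwin and Shelah): Some {\em complete} sentence of
$L_{\omega_1,\omega}$ has maximal models arbitrarily high below the first
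measurable cardinal $\mu$, and none from $\mu$ on. We give a short proof in
ZFC, in which the sentence and its maximal models are written down explicitly.
\end{abstract}

We give a short proof, in ZFC, of a theorem of Baldwin and Shelah
\cite{BSzfc}: the cardinals in which a {\em complete sentence} of
$L_{\omega_1,\omega}$ has maximal models can form a cofinal subset of the first
measurable cardinal $\mu$. We define a sentence $\phi$ and, for each infinite
cardinal $\kappa$, a model $M_\kappa$ of $\phi$ of cardinality $2^\kappa$. We
show that $\phi$ is complete, that $M_\kappa$ is maximal whenever $\kappa<\mu$,
and that no model of cardinality at least $\mu$ is maximal. If there is no
measurable cardinal, every $M_\kappa$ is maximal. Our sentence differs from the
one in \cite{BSzfc}, and we use no result of that paper.

The theorem identifies $\mu$ as the Hanf number for extendibility of models of
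complete sentences. Baldwin and Souldatos \cite{BSoul} found complete sentences
with maximal models in several cardinals, but without arbitrarily large models.
If completeness is dropped, it is easy to reach $\mu$. The example in
\cite[Section 3]{BShanf}, where Magidor \cite{Mag} is credited, consists of
$\kappa$, $\Pscr(\kappa)$ and codes for all $\omega$-sequences from
$\Pscr(\kappa)$; see also \cite{BoSo}. A new point would induce a countably
complete non-principal ultrafilter on $\kappa$. But this structure realizes
$2^{\aleph_0}$ types and so satisfies no complete sentence. Baldwin and Shelah
\cite{BShanf} reduce the number of types by making the terms of the coded
sequences independent, and take the Scott sentence of a generic model. They
then build maximal models by transfinite induction, using $\diamondsuit$ in
\cite{BShanf}. The proof in \cite{BSzfc}, the only earlier one in ZFC that we
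know, first builds an approximate example and then corrects it by a black box
argument.

We need no generic model and no transfinite construction. Along with
$\Pscr(\kappa)$, we put all functions $s\colon\kappa\to\omega$ into the model.
A new point would give each of them a value in $\omega$, and so would produce a
countable non-principal ultrapower of $\omega$. This cannot happen below $\mu$.
If the values $s(x)$ could be read off directly, there would again be
$2^{\aleph_0}$ types. So we let them be read only through a {\em chart} at $x$,
which renames them by a finitary permutation of $\omega$, and we prefer no
chart to any other. All that remains of finitely many values at $x$ is which of
them are equal, and this gives completeness. Yet any one chart shows that there
are only countably many values, and this gives maximality.

Several ingredients are borrowed. The ultrafilter induced by a new point comes
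from the examples above. The use of the size of ultrapowers of $\omega$ to
forbid extensions is familiar from the Rabin--Keisler theorem
\cite[Section 6.4]{CK}; compare the maximal models of Malitz and Reinhardt
\cite{MR} for the quantifier `there exist uncountably many'. Describing
elements of a product by the sets on which they agree is the method of Feferman
and Vaught \cite{FV}. That an infinite set can be indiscernible and still be
forced to be countable goes back to Marcus \cite{Marcus}. Our contribution is
to place such a set over each atom of a Boolean algebra, by means of the
charts.

Section~\ref{prelim} fixes terminology. Section~\ref{set} contains the set
theory, which amounts to one diagonal argument. In Section~\ref{sentence} we
define $\phi$ and prove that it is complete. In Section~\ref{max} we find its
maximal models.

\section{Preliminaries}\label{prelim}

A sentence $\phi$ of $L_{\omega_1,\omega}$ is {\em complete} if it has a model
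and all its models satisfy the same sentences of $L_{\omega_1,\omega}$. A model
of $\phi$ is {\em maximal} if it is not a proper substructure of a model of
$\phi$. For our sentence it makes no difference if only
$L_{\omega_1,\omega}$-elementary extensions are allowed
(Corollary~\ref{elem}). We use the standard back-and-forth criterion.

\begin{fact}[Karp \cite{Karp}]\label{karp}
Let $\Iscr$ be a non-empty set of isomorphisms from substructures of $M$ onto
substructures of $N$. Suppose that for each $f\in\Iscr$ and each $a\in M$
(each $a\in N$), some extension of $f$ in $\Iscr$ has $a$ in its domain (in its
range). Then $M\equiv_{\infty,\omega}N$, and each $f\in\Iscr$ preserves all
formulas of $L_{\infty,\omega}$.
\end{fact}

\begin{definition}[Size]\label{size}
Let $B$ be an atomic Boolean algebra. The {\em size}
$\|b\|\in\omega\cup\{\infty\}$ of $b\in B$ is the number of atoms below $b$,
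all infinite numbers being written $\infty$. We say $B$ {\em splits} if
$\|1\|=\infty$ and each element of size $\infty$ is the join of two disjoint
elements of size $\infty$.
\end{definition}

An element of an atomic Boolean algebra is determined by the atoms below it. So
an element of finite size $k$ is a join of $k$ atoms, and only $0$ has size
$0$. Size is additive on disjoint elements.

\begin{observation}\label{cut}
Suppose $B$ splits, $b\in B$, and $\|b\|=k+l$ with
$k,l\in\omega\cup\{\infty\}$. Then $b$ is the join of two disjoint elements of
sizes $k$ and $l$.
\end{observation}

Indeed, if $k=l=\infty$ this is the definition. If, say, $k$ is finite, take a
join of $k$ atoms below $b$ and its complement in $b$.

\begin{notation}\label{group}
$G$ is the group of permutations of $\omega$ that move only finitely many
points. It is countable, and every bijection between finite subsets of $\omega$
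extends to a member of $G$.
\end{notation}

\section{Set theoretic facts on ultrapowers}\label{set}

Throughout, $\mu$ is the first measurable cardinal. If there is none, read
`$\kappa<\mu$' as true for every $\kappa$. We quote three classical facts; see
\cite[Chapter 10]{Jech} for the first two and \cite[Section 4.2]{CK} for the
third.

\begin{fact}\label{meas}
\begin{enumerate}
\item There is a countably complete non-principal ultrafilter on $\mu$, and
there is none on any $\kappa<\mu$.
\item If $\kappa<\mu$ then $2^\kappa<\mu$.
\item If $D$ is a countably complete ultrafilter on $\kappa$, the diagonal
embedding of any structure $M$ into $M^\kappa/D$ is
$L_{\omega_1,\omega}$-elementary.
\end{enumerate}
\end{fact}

The next lemma is also classical \cite{FMS}. We include the proof.

\begin{lemma}\label{diag}
If $\kappa<\mu$ and $D$ is a non-principal ultrafilter on $\kappa$, then the
ultrapower ${}^\kappa\omega/D$ is uncountable.
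\end{lemma}

Proof. By Fact~\ref{meas}.1, $D$ is not countably complete. So there are
$Y_0\supseteq Y_1\supseteq\cdots$ in $D$ with empty intersection. Given
$s_n\in{}^\kappa\omega$ for $n<\omega$, put
$$t(x)=1+\sum_{n\,:\,x\in Y_n}s_n(x).$$
Each of these sums is finite, and $t(x)>s_n(x)$ for all $x\in Y_n$. Thus $t/D$
differs from every $s_n/D$. $\qed_{\ref{diag}}$

\section{The Standard Models and a Complete Sentence}\label{sentence}

We first describe the intended models and then list the properties that make
up $\phi$.

\begin{definition}[$M_\kappa$ Defined]\label{standard}
The countable vocabulary $\tau$ has three sorts: $B$ (sets), $F$ (functions)
and $C$ (charts). It has the Boolean operations and constants $0,1$ on $B$,
functions $\pi\colon C\to B$ and $E\colon F\times F\to B$, a function
$c\mapsto gc$ on $C$ for each $g\in G$, and a relation $R_n\subseteq F\times C$
for each $n<\omega$.

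For an infinite cardinal $\kappa$, the $\tau$-structure $M_\kappa$ has
$B=\Pscr(\kappa)$, $F={}^\kappa\omega$ and $C=G\times\kappa$, with
\begin{align*}
\pi(h,x)&=\{x\}, & E(s,t)&=\{x<\kappa: s(x)=t(x)\},\\
g(h,x)&=(gh,x), & R_n(s,(h,x))&\iff h(s(x))=n.
\end{align*}
\end{definition}

Formally, the sorts are unary predicates that partition the universe. On
arguments of the wrong sort, functions take the value $0$ and relations fail.
These conventions are part of $\phi$.

\begin{definition}[$\phi$ Defined]\label{phi}
The sentence $\phi$ is the conjunction of the following axioms.
\begin{enumerate}
\item\label{axB} $B$ is an atomic Boolean algebra that splits.

\item\label{axC} The maps $c\mapsto gc$ form a free action of $G$ on $C$. The
range of $\pi$ is the set of atoms of $B$, and $\pi(c)=\pi(c')$ if and only if
$c'\in Gc$.

\item\label{axR} For each $s\in F$ and $c\in C$ there is exactly one $n$ with
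$R_n(s,c)$; we denote it by $s[c]$. For each $g\in G$, $s[gc]=g(s[c])$.

\item\label{axE} For $s,t\in F$ and $c\in C$, $s[c]=t[c]$ if and only if
$\pi(c)\leq E(s,t)$. If $E(s,t)=1$ then $s=t$.

\item\label{axF}
\begin{enumerate}
\item\label{axval} For each $c\in C$ and $n<\omega$ there is $u\in F$ with
$u[c]=n$.
\item\label{axnew} For each finite $S\subseteq F$ there is $u\in F$ with
$E(u,t)=0$ for all $t\in S$.
\item\label{axglue} For pairwise disjoint $b_1,\ldots,b_k\in B$ and any
$u_1,\ldots,u_k\in F$, there is $u\in F$ with $b_i\leq E(u,u_i)$ for all $i$.
\end{enumerate}
\end{enumerate}
\end{definition}

Since $G$ is countable, $\phi$ is a sentence of $L_{\omega_1,\omega}$. Each
$M_\kappa$ is a model of $\phi$. Axioms~\ref{axB}--\ref{axE} are immediate. For
Axiom~\ref{axval} with $c=(h,x)$, take the constant function $h^{-1}(n)$. For
Axiom~\ref{axnew}, take $1+\sum_{t\in S}t$. For Axiom~\ref{axglue}, take a
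function that agrees with $u_i$ on $b_i$ for each $i$.

In any model of $\phi$, the atoms below $E(s,t)$ are the $\pi(c)$ with
$s[c]=t[c]$. Hence
\begin{equation}\label{eq}
E(s,s)=1,\qquad E(s,t)=E(t,s),\qquad E(r,s)\wedge E(s,t)\leq E(r,t).
\end{equation}

\begin{theorem}\label{complete}
Any two models of $\phi$ are $L_{\infty,\omega}$-equivalent. So $\phi$ is
complete.
\end{theorem}

Proof. Let $M,N\models\phi$. Call a substructure $A$ {\em small} if $B^A$ and
$F^A$ are finite; $F^A$ and $C^A$ may be empty. The atoms of the finite algebra
$B^A$ will be called {\em cells}. Let $\Iscr$ be the set of isomorphisms
$f\colon A\to A'$ between small substructures of $M$ and $N$ such that
$\|f(b)\|=\|b\|$ for all $b\in B^A$, sizes being computed in $N$ and $M$. The
isomorphism between the substructures $\{0,1\}$ is in $\Iscr$. By
Fact~\ref{karp} and symmetry, it suffices to extend a given $f\colon A\to A'$
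within $\Iscr$ to a given element of $M-A$.

\medskip
\underline{case 1:} The element is $b\in B^M$.

For each cell $d$, use Observation~\ref{cut} to divide $f(d)$ into two disjoint
pieces of sizes $\|d\wedge b\|$ and $\|d-b\|$. Send $d\wedge b$ and $d-b$ to
these pieces. Non-zero pieces correspond to non-zero pieces, so this extends
$f$ to a size-preserving embedding of the algebra generated by $B^A\cup\{b\}$.
The other two sorts are unchanged.

\medskip
\underline{case 2:} The element is $c\in C^M$.

By case 1 we may assume $\pi(c)\in A$. Then $f(\pi(c))$ has size $1$, so it
equals $\pi(c')$ for some $c'\in C^N$. As $c\notin A$, no member of $C^A$ is
sent by $\pi$ to $\pi(c)$, and hence no member of $C^{A'}$ is sent to
$\pi(c')$. That is, $Gc$ misses $A$ and $Gc'$ misses $A'$. For $s,t\in F^A$,
Axiom~\ref{axE} gives
\begin{align*}
s[c]=t[c] &\iff \pi(c)\leq E(s,t)\\
 &\iff \pi(c')\leq E(f(s),f(t)) \iff f(s)[c']=f(t)[c'].
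\end{align*}
So $f(s)[c']\mapsto s[c]$, for $s\in F^A$, is a bijection between finite
subsets of $\omega$. Extend it to some $g\in G$ and replace $c'$ by $gc'$. By
Axiom~\ref{axR}, we now have $f(s)[c']=s[c]$ for all $s\in F^A$. Extend $f$ by
$hc\mapsto hc'$ for $h\in G$. This is a bijection of $Gc$ onto $Gc'$, since the
actions are free. It respects $\pi$ and the action, and by Axiom~\ref{axR} it
respects the $R_n$.

\medskip
\underline{case 3:} The element is $s\in F^M$.

By case 1 we may assume $E(s,t)\in A$ for all $t\in F^A$. Then $A\cup\{s\}$ is
a small substructure, by (\ref{eq}). For each cell $d$ choose $u_d\in F^N$ by
the first of the following rules that applies.
\begin{enumerate}
\item[(i)] If $d=\pi(c)$ for some $c\in C^A$, fix such a $c$ and take $u_d$
with $u_d[f(c)]=s[c]$ (Axiom~\ref{axval}).
\item[(ii)] If $d\leq E(s,r)$ for some $r\in F^A$, fix such an $r$ and take
$u_d=f(r)$.
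\item[(iii)] Otherwise, take $u_d$ with $E(u_d,f(t))=0$ for all $t\in F^A$
(Axiom~\ref{axnew}).
\end{enumerate}
By Axiom~\ref{axglue} there is $s'\in F^N$ with $f(d)\leq E(s',u_d)$ for every
cell $d$. We check that $s\mapsto s'$ extends $f$ as required.

For each $c$ fixed in (i), $s'[f(c)]=u_d[f(c)]=s[c]$. Every orbit in $C^A$
contains such a $c$, so by Axiom~\ref{axR} the $R_n$ are respected.

Next let $t\in F^A$. To show $E(s',f(t))=f(E(s,t))$, we compare the atoms below
the two sides. Let $a$ be an atom of $B^N$, and let $d$ be the cell with
$a\leq f(d)$. For $b\in B^A$ we have $a\leq f(b)$ if and only if $d\leq b$.
Also $a\leq E(s',u_d)$. So by (\ref{eq}), what we must show is
$$a\leq E(u_d,f(t))\iff d\leq E(s,t).$$
Under (i), $a=\pi(f(c))$ and both sides say that $s[c]=t[c]$. Under (ii), the
left side says that $d\leq E(r,t)$, which is equivalent to the right side
because $d\leq E(s,r)$. Under (iii), both sides are false. So $E$ is respected.

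Finally, for $t\in F^A$ we have $s\neq t$, so $E(s,t)\neq 1$, so
$E(s',f(t))\neq 1$ and $s'\neq f(t)$. Thus the extension is one-to-one.
$\qed_{\ref{complete}}$

\begin{corollary}\label{elem}
If $M\subseteq N$ are models of $\phi$, then $M\prec_{\infty,\omega}N$.
\end{corollary}

Proof. The atoms of $B^M$ are values of $\pi$, so they remain atoms in $B^N$.
Hence each $b\in B^M$ has the same size in $M$ and in $N$. A finite subset of
$M$ generates a small substructure, and the identity on that substructure is
therefore in $\Iscr$. Apply Fact~\ref{karp}. $\qed_{\ref{elem}}$

\section{Maximality of $M_\kappa$}\label{max}

We now connect Lemma~\ref{diag} with the sentence $\phi$.

\begin{theorem}\label{maximal}
If $\aleph_0\leq\kappa<\mu$, then $M_\kappa$ is a maximal model of $\phi$.
\end{theorem}

Proof. Let $M_\kappa\subseteq N\models\phi$. We show that none of the three
sorts grows.

Let $c\in C^N$. Since $\pi(c)$ is an atom of $B^N$ and $\Pscr(\kappa)$ is a
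subalgebra of $B^N$,
$$D=\{Y\subseteq\kappa:\pi(c)\leq Y\}$$
is an ultrafilter on $\kappa$. By Axiom~\ref{axE} in $N$, for
$s,t\in{}^\kappa\omega$,
$$s[c]=t[c]\iff\pi(c)\leq E(s,t)\iff\{x<\kappa:s(x)=t(x)\}\in D.$$
So $s/D\mapsto s[c]$ is a one-to-one map from ${}^\kappa\omega/D$ into
$\omega$. By Lemma~\ref{diag}, $D$ is principal. Thus
$\pi(c)\leq\{x\}=\pi(\id,x)$ for some $x<\kappa$. By Axiom~\ref{axC} in $N$,
both sides are atoms, so they are equal and $c$ lies in the orbit of $(\id,x)$.
Hence $c\in M_\kappa$.

It follows that the atoms of $B^N$ are exactly the $\{x\}$ for $x<\kappa$. Any
$b\in B^N$ lies above the same atoms as the set
$\{x<\kappa:\{x\}\leq b\}\in\Pscr(\kappa)$, and so is equal to it.

Finally, given $s\in F^N$, define $t\in{}^\kappa\omega$ by $t(x)=s[(\id,x)]$.
Then $t[(\id,x)]=s[(\id,x)]$ for all $x<\kappa$. By Axiom~\ref{axE}, $E(s,t)$
lies above every atom, so $E(s,t)=1$ and $s=t$. Thus $N=M_\kappa$.
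$\qed_{\ref{maximal}}$

\begin{conclusion}[ZFC]\label{main}
The sentence $\phi$ is complete and has arbitrarily large models. It has a
maximal model of cardinality $2^\kappa$ for each infinite $\kappa<\mu$. These
cardinals form a cofinal subset of $\mu$, or a proper class if there is no
measurable cardinal. No model of $\phi$ of cardinality at least $\mu$ is
maximal.
\end{conclusion}

Proof. Since $|M_\kappa|=2^\kappa$, all but the last assertion follow from
Theorems~\ref{complete} and~\ref{maximal} and Fact~\ref{meas}.2. For the last
we repeat the usual argument, as in \cite{BShanf}. Let $M\models\phi$ with
$|M|\geq\mu$, and let $D$ be a countably complete non-principal ultrafilter on
$\mu$. By Fact~\ref{meas}.3, $M^\mu/D$ is an $L_{\omega_1,\omega}$-elementary
extension of $M$. The extension is proper, because a one-to-one function from
$\mu$ into $M$ is not constant on any set in $D$. $\qed_{\ref{main}}$

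\begin{remark}\label{all}
{\rm There are no other maximal models. Let $N\models\phi$, and let
$\langle c_x:x<\kappa\rangle$ list one chart from each orbit. By
Axioms~\ref{axB}--\ref{axE}, $\kappa$ is infinite and the maps
$$gc_x\mapsto(g,x),\qquad b\mapsto\{x:\pi(c_x)\leq b\},\qquad
s\mapsto\langle s[c_x]:x<\kappa\rangle$$
embed $N$ in $M_\kappa$. So, up to isomorphism, the maximal models of $\phi$
are exactly the $M_\kappa$ with $\aleph_0\leq\kappa<\mu$.}
\end{remark}

In particular, our sentence has maximal models only in cardinals of the form
$2^\kappa$.

\begin{question}
Suppose some sentence of $L_{\omega_1,\omega}$ has a maximal model of
cardinality $\lambda$. Must some complete sentence have one?
\end{question}

\end{document}
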